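\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,esint}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[Large solutions for a viscous multi-fluid plasma]{Global smooth solutions with large data\\ for a viscous compressible multi-fluid plasma\\ in the 2-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and uniqueness of smooth solutions for the two-dimensional periodic motion of any number of viscous compressible charged fluids, coupled by collisions and by the full Maxwell equations. The electron--ion model is included. The shear viscosities are constant and the second viscosities are proportional to $\rho^\beta$, with any $\beta>1$. The initial densities are positive, and no smallness or symmetry is assumed. The current is no smoother than the densities, so the usual estimates for the effective viscous flux do not close. We close them by propagating three quarters of a logarithmic derivative of the densities and of the electromagnetic field, before any pointwise bound on the densities is known.
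\end{abstract}

\maketitle

\section{Introduction}

We study a plasma made of $N\ge1$ viscous compressible fluids, indexed by $k=1,\dots,N$, and governed by
\begin{align}
&\partial_t\rho_k+\Div(\rho_ku_k)=0,\label{mass}\\
&\rho_k(\partial_tu_k+u_k\cdot\nabla u_k)+\nabla P_k
 =\mu_k\Delta u_k+\nabla\big((\mu_k+\lambda_k)\Div u_k\big)+\rho_kg_k,\label{mom}\\
&\partial_tE-\curl B=-J,\qquad \partial_tB+\curl E=0,\label{max}\\
&\Div E=\sum_k\zeta_k\rho_k-\bar n,\qquad \Div B=0,\label{gauss}
\end{align}
where
\begin{equation}\label{force}
J=\sum_k\zeta_k\rho_ku_k,\qquad
g_k=\zeta_k(E+u_k\times B)+\sum_l\kappa_{kl}\rho_l(u_l-u_k).
\end{equation}
We show that, in two space dimensions, solutions of arbitrary size stay smooth for all time.

Here $\rho_k$, $u_k$ and $P_k=P_k(\rho_k)$ are the density, velocity and pressure of the $k$-th fluid, and $\mu_k$, $\lambda_k=\lambda_k(\rho_k)$ are its viscosities. The electric and magnetic fields are $E$ and $B$. The constants $\zeta_k\in\mathbb R$ are the charge-to-mass ratios, $\kappa_{kl}=\kappa_{lk}\ge0$ are collision coefficients, and $\bar n\in\mathbb R$ is a background charge. The speed of light is normalized to one, which is no restriction because the other coefficients are arbitrary.

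The unknowns depend on $t\geq 0$ and $x\in\Omega=\mathbb R^2/\mathbb Z^2$. Vector fields have three components and $\nabla=(\partial_1,\partial_2,0)$, so both polarizations are present. The constraints \eqref{gauss} are preserved by the other equations. The case $N=2$ is the viscous electron--ion model, and $N=1$ describes electrons moving among fixed ions.

For $N=1$, global smooth solutions near a constant state were constructed by Duan \cite{Du}; see \cite{LS} for the non-isentropic case. Large solutions with symmetry were studied in \cite{HHPZ}. For two \emph{incompressible} fluids of constant density in the plane, Giga, Ibrahim, Shen and Yoneda \cite{GISY} proved global well-posedness for large data. Masmoudi \cite{Ma} had done so for a different incompressible model, in which the current is given by Ohm's law.

The large data theory of smooth compressible flows in two dimensions began with Va\u\i gant and Kazhikhov \cite{VK}, who took $\mu$ constant and $\lambda=\rho^\beta$ with $\beta>3$. Huang and Li \cite{HL} reached $\beta>4/3$, and Fan, Jiang, Li and L\"u \cite{FJLL} recently reached $\beta>1$. The endpoint $\beta=1$ is treated in \cite{FHL,LLY}. The theory has been extended to resistive magnetohydrodynamics \cite{Me} and to the Navier--Stokes--Poisson system \cite{DZ,HP}. In those extensions the field solves a parabolic or an elliptic equation, and so gains regularity. To our knowledge, large data global regularity for \eqref{mass}--\eqref{force} in two dimensions was open without symmetry, even for $N=1$.

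The basic a priori information is the energy identity
\begin{multline}\label{energy}
\frac{d}{dt}\int_\Omega\Big\{\sum_k\Big(\frac12\rho_k|u_k|^2+\rho_k\int_1^{\rho_k}\frac{P_k(s)}{s^2}ds\Big)+\frac{|E|^2+|B|^2}2\Big\}\\
+\sum_k\int_\Omega\big(\mu_k|\nabla u_k|^2+(\mu_k+\lambda_k)(\Div u_k)^2\big)
+\frac12\sum_{k,l}\kappa_{kl}\int_\Omega\rho_k\rho_l|u_k-u_l|^2=0,
\end{multline}
obtained by testing \eqref{mom} with $u_k$ and \eqref{max} with $U:=(E,B)$.

We assume that
\begin{equation}\label{laws}
P_k=a_k\rho_k^{\gamma_k},\quad \lambda_k=b_k\rho_k^\beta,\qquad
a_k,b_k,\mu_k>0,\quad\gamma_k\ge1,\quad\beta>1,
\end{equation}
where $a_k,b_k,\mu_k$ are constants. We prescribe data
\begin{equation}\label{data}
(\rho_k,u_k,U)|_{t=0}=(\rho_{k,0},u_{k,0},U_0),\qquad\rho_{k,0}\ge c_0>0,
\end{equation}
that satisfy \eqref{gauss}.

\begin{theorem}\label{main}
Assume \eqref{laws}, and let the data \eqref{data} belong to $H^m(\Omega)$ for an integer $m\ge3$. Then \eqref{mass}--\eqref{force} has a unique global solution with positive densities and
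\begin{equation}\label{class}
(\rho_k,u_k,U)\in C([0,\infty);H^m),\qquad u_k\in L^2_{\rm loc}([0,\infty);H^{m+1}).
\end{equation}
For every $T>0$ and every $k$,
\begin{gather}
M^{-1}\le\rho_k\le M\quad\text{on }[0,T]\times\Omega,\label{rhobound}\\
\sup_{[0,T]}\|(\rho_k,u_k,U)\|_{H^m}^2+\int_0^T\big(\|u_k\|_{H^{m+1}}^2+\|\partial_tu_k\|_{H^{m-1}}^2\big)dt\le C_m.\label{Hm}
\end{gather}
Apart from the coefficients, $M$ depends only on $T$, $c_0$ and the $H^2$ norm of the data, and $C_m$ only on $m$, $T$, $c_0$ and their $H^m$ norm.
\end{theorem}

\begin{theorem}\label{second}
Assume \eqref{laws}, and let the data \eqref{data} belong to $H^2(\Omega)$. Then there is a unique global solution that satisfies \eqref{rhobound} and \eqref{Hm} with $m=2$ for every $T$.
\end{theorem}

We describe the difficulty, dropping the index $k$. Put
\begin{equation}\label{defs}
\begin{gathered}
\nu=2\mu+\lambda(\rho),\qquad d=\Div u,\qquad\omega=\curl u,\\
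F=\nu d-P,\qquad\theta(\rho)=\int_1^\rho\frac{\nu(s)}s\,ds,
\end{gathered}
\end{equation}
and write $\dot f=D_tf=\partial_tf+u\cdot\nabla f$. The function $F$ is the effective viscous flux, and \eqref{mass}--\eqref{mom} become
\begin{equation}\label{basic}
D_t\theta(\rho)+P=-F,\qquad \nabla F-\mu\curl\omega=\rho(\dot u-g).
\end{equation}
As in \cite{VK}, the density is controlled once $F$ is controlled along particle paths. However, the energy bounds the field only in $L^2$. At best this puts $F$ in $H^1$, which just fails to bound it. To improve on $L^2$ by energy estimates for \eqref{max}, one needs regularity of $J$, hence of $\rho$. The usual estimate of $\nabla\rho$ in turn needs a bound on $F$. Hoff's estimate of $\nabla\dot u$ \cite{Ho}, which is used in \cite{FJLL}, is also unavailable at this stage, since it involves $\nabla U$.

The proof breaks this circle in three steps.
\begin{itemize}
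\item Let $R$ measure the extreme values of the densities. We show that $\rho$ and $U$ have $3/4$ of a logarithmic derivative in $L^2$, with norm $O(R^\eps)$ for every $\eps>0$ (Lemma \ref{logrho} and Corollary \ref{logU}). Because $3/4>1/2$, this controls the contribution of the force to $F$.
\item We integrate the inertial part of $F$ by parts along a particle path, at scales below a time-dependent length (Lemma \ref{path}). This gives $R^\beta\le C_\eps R^{1+\eps}$ without differentiating the force.
\item We split the force into doubly exponential frequency blocks and sum the responses of the linearized momentum equation. This gives $F,\omega\in L^2(0,T;L^\infty)$ (Proposition \ref{rough}), and higher regularity follows.
\end{itemize}

Logarithmic regularity for transport by Sobolev fields goes back to Crippa and De Lellis \cite{CDL}; see also \cite{BN}, and \cite{BJ} for compressible fluids. We use a one-sided maximal inequality as in Caravenna and Crippa \cite{CC}. The additional point here is that the compression of the flow, which may be exponentially large in $R$, costs only a factor $R^\eps$. Lemmas \ref{moments} and \ref{logenergy} adapt estimates of \cite{VK} and \cite{HL}. The idea of measuring $F$ against the $H^1$ energy, so that interpolation loses only powers of $\log R$, appears in \cite{FJLL}. We make no claim about vacuum, the endpoint $\beta=1$, or bounds uniform in time.

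Section \ref{S2} contains the linear estimates, and Section \ref{S3} recalls the local theory. The density bounds and the $H^2$ bounds on the velocities are proved in Section \ref{S4}. Section \ref{S5} gives the higher estimates and proves the theorems. Section \ref{S6} contains the stability inequality used there.

\section{Linear problems}\label{S2}

\subsection{Notation and standard inequalities}
Functions on $\Omega$ are regarded as periodic functions on $\mathbb R^2$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $L^pY$ for $L^p(0,T;Y)$. Discs are denoted by $\BB_r(x)$, and $f_{\BB}$ is the mean of $f$ over $\BB$.

Besides the Sobolev, Gagliardo--Nirenberg, Trudinger and Calder\'on--Zygmund inequalities, we use the following facts. With $C$ independent of $q\ge2$ and of the disc,
\begin{equation}\label{sob}
\Big(\fint_{\BB}|f-f_{\BB}|^q\Big)^{1/q}\le Cq\|\nabla f\|_{L^2(\BB)},\qquad\|f\|_q\le Cq\|f\|_{H^1}.
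\end{equation}
By \cite{CLMS} and by \cite{BKM,HLX}, respectively,
\begin{gather}
\Big|\int_\Omega f\det(\partial_iv^j)_{i,j\le2}\Big|\le C\|\nabla f\|_2\|\nabla v\|_2^2,\label{jac}\\
\|\nabla v\|_\infty\le C(1+\|\Div v\|_\infty+\|\curl v\|_\infty)\log(e+\|\nabla^2v\|_4).\label{bkm}
\end{gather}
For smooth $v$ and $2<p<\infty$ there is a periodic function $\mathcal M_v$ such that
\begin{equation}\label{onesided}
|v(x)-v(y)|\le|x-y|\,\mathcal M_v(x)\quad\text{for all }x,y,\qquad\|\mathcal M_v\|_p\le C_p\|\nabla v\|_p.
\end{equation}
Indeed, fix $2<p_1<p$. By Morrey's inequality on $\BB_{2|x-y|}(x)$, one may take $\mathcal M_v^{p_1}$ to be a multiple of the maximal function of $|\nabla v|^{p_1}$; cf.\ \cite{CC}.

Let $\eta\ge0$ be a smooth radial function of integral one supported in the unit disc, and let $\eta_\ell=\ell^{-2}\eta(\cdot/\ell)$. Define
\[
K_\ell(z)=\frac z{2\pi|z|^2}\int_{|y|>|z|/\ell}\eta(y)\,dy,\qquad 0<\ell\le\tfrac14 .
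\]
This field is a gradient, is supported in $|z|\le\ell$, and satisfies $\Div K_\ell=\delta_0-\eta_\ell$. Hence, with a scalar product understood in the convolutions,
\begin{gather}
f=\eta_\ell*f+K_\ell*\nabla f,\qquad K_\ell*\curl v=0,\label{rep}\\
|K_\ell|\le C|z|^{-1},\qquad|\nabla K_\ell|\le C|z|^{-2},\qquad|\partial_\ell K_\ell|\le C\ell^{-2}.\label{kernel}
\end{gather}
For $\ell\le L\le1/4$ we have $\|K_L-K_\ell\|_{L^2}^2\le C\log(eL/\ell)$ and $\|K_\ell\|_{L^{4/3}}\le C\ell^{1/2}$. This gives the following forms of the Brezis--Gallouet--Wainger inequality \cite{BG,BW}:
\begin{gather}
\|(\eta_\ell-\eta_L)*f\|_\infty\le C\log^{1/2}(eL/\ell)\,\|\nabla f\|_2,\label{middle}\\
\|f\|_\infty\le C|\log\ell|^{1/2}\|f\|_{H^1}+C\ell^{1/2}\|\nabla f\|_4.\label{bg}
\end{gather}

\subsection{The electromagnetic field in terms of $J$}
Define
\[
[f]_h^2=\fint_{|z|<h}\|f(\cdot+z)-f\|_2^2\,dz,\qquad
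\|f\|_\X=\|f\|_2+\sup_{0<h\le1/4}|\log h|^{3/4}[f]_h .
\]
Clearly $H^1\subset\X$ and $\|f-\eta_h*f\|_2\le C[f]_h$. Put $h_n=\exp(-2^n)$ and
\[
f^0=\eta_{h_1}*f,\qquad f^n=(\eta_{h_{n+1}}-\eta_{h_n})*f\quad(n\ge1).
\]
Then $f=\sum_{n\ge0}f^n$ in $L^2$, and
\begin{equation}\label{blocks}
\|f^n\|_2\le C2^{-3n/4}\|f\|_\X,\qquad\|f^n\|_\infty\le Ch_{n+1}^{-1}\|f\|_2 .
\end{equation}

\begin{lemma}\label{Xlemma}
For $p>2$ we have $\|vf\|_\X\le C_p\|v\|_{W^{1,p}}\|f\|_\X$. Moreover,
\begin{equation}\label{potential}
\sup_x\int_{|z|<1/4}\frac{|f(x-z)|}{|z|}\,dz\le C\|f\|_\X .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from
$[vf]_h\le\|v\|_\infty[f]_h+Ch^{1-2/p}\|\nabla v\|_p\|f\|_2$.
For the second, consider $f^n$ and split the integral at $|z|=h_{n+1}^2$. By \eqref{blocks}, the inner part is at most $Ch_{n+1}\|f\|_2$. By the Cauchy--Schwarz inequality, the outer part is at most $C2^{n/2}\|f^n\|_2\le C2^{-n/4}\|f\|_\X$. Both are summable in $n$.
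\end{proof}

\begin{lemma}\label{maxwell}
A solution of \eqref{max} satisfies $\|U(t)\|_\X\le\|U_0\|_\X+\int_0^t\|J\|_\X\,ds$.
\end{lemma}

\begin{proof}
The inequality holds for the $L^2$ norm. Apply it also to $U(\cdot+z)-U$, and use Minkowski's inequality in $z$.
\end{proof}

\subsection{The linearized momentum equation}
In this subsection we consider a single fluid. Let $(\rho,u)$ be a smooth solution of \eqref{mass} on $[0,T]$ such that
\begin{equation}\label{frozen}
M^{-1}\le\rho\le M,\qquad\|u\|_{L^\infty H^1}+\|\nabla u\|_{L^4L^4}+\|(\rho,u)(0)\|_{H^2}\le M.
\end{equation}
Implicit constants depend on $M$, $T$ and the coefficients. For $\chi\in\{0,1\}$ and smooth $\varphi$, let $w$ be the solution of the linear, uniformly parabolic problem
\begin{equation}\label{lin}
\rho\dot w+\chi\nabla P=\mu\Delta w+\nabla((\mu+\lambda)\Div w)+\rho\varphi,\qquad w(0)=\chi u(0).
\end{equation}
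Put $F_w=\nu\Div w-\chi P$ and $\omega_w=\curl w$. The next two estimates are of the type introduced by Hoff \cite{Ho}.

\begin{lemma}\label{linear}
We have
\begin{align}
\|(F_w,\omega_w)\|_{L^2H^1}&\lesssim\chi+\|\varphi\|_{L^2L^2},\label{L1}\\
\|(F_w,\omega_w)\|_{L^2W^{1,4}}&\lesssim\chi+\|\varphi(0)\|_2+\|\varphi\|_{L^2L^4}+\|\dot\varphi\|_{L^2L^2}.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{lin} reads $\nabla F_w-\mu\curl\omega_w=\rho(\dot w-\varphi)$, so
\begin{equation}\label{ell}
\|\nabla F_w\|_p+\|\nabla\omega_w\|_p\le C_p\|\rho(\dot w-\varphi)\|_p,\qquad1<p<\infty,
\end{equation}
where $C_p$ depends only on $p$ and $\mu$. Let $y^2=\chi+\int(F_w^2/\nu+\mu|\omega_w|^2)$. The div--curl and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{w4}
\chi+\|F_w\|_4^2+\|\nabla w\|_4^2\lesssim y\,(y+\|\dot w\|_2+\|\varphi\|_2).
\end{equation}
Test the equation with $\dot w$. Both $\Div\dot w-D_t\Div w$ and $\curl\dot w-D_t\omega_w$ are $O(|\nabla u||\nabla w|)$. Since $\Div w=(F_w+\chi P)/\nu$ and $D_t\rho=-\rho\Div u$, we obtain
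\[
\frac12(y^2)'+\int\rho|\dot w|^2\lesssim\|\nabla u\|_2\big(\chi+\|F_w\|_4^2+\|\nabla w\|_4^2\big)+\|\varphi\|_2\|\dot w\|_2 .
\]
By \eqref{w4} and the inequalities of Young and Gronwall,
\begin{equation}\label{L1b}
\sup y+\|\dot w\|_{L^2L^2}+\|\nabla w\|_{L^4L^4}\lesssim\chi+\|\varphi\|_{L^2L^2}.
\end{equation}
Together with \eqref{ell}, this proves \eqref{L1}.

Next write \eqref{lin} as $\rho\dot w^i=\partial_j\Sigma^{ij}+\rho\varphi^i$, where
$\Sigma^{ij}=\mu\partial_jw^i+((\mu+\lambda)\Div w-\chi P)\delta_{ij}$. We have
\[
(\partial_t+\Div(u\,\cdot))\,\partial_j\Sigma^{ij}=\partial_j\big(D_t\Sigma^{ij}+\Sigma^{ij}\Div u-\Sigma^{il}\partial_lu^j\big).
\]
Therefore
\[
\rho D_t\dot w=\mu\Delta\dot w+\nabla((\mu+\lambda)\Div\dot w)+\Div\mathcal R+\rho\dot\varphi,\qquad|\mathcal R|\lesssim|\nabla u|(\chi+|\nabla w|).
\]
Testing with $\dot w$ yields
\begin{equation}\label{hoff}
\frac d{dt}\int\rho|\dot w|^2+\mu\|\nabla\dot w\|_2^2\le C\|\nabla u\|_4^2(\chi+\|\nabla w\|_4^2)+2\int\rho\dot\varphi\cdot\dot w .
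\end{equation}
Also $\|\dot w(0)\|_2\lesssim\chi+\|\varphi(0)\|_2$. Integrating \eqref{hoff} and using \eqref{L1b}, we bound $\|\dot w\|_{L^2H^1}$ by the right side of \eqref{L2}. Now apply \eqref{ell} with $p=4$.
\end{proof}

\begin{proposition}\label{rough}
In addition to \eqref{frozen}, suppose that $u$ solves \eqref{mom} with a smooth force $g$, that $\partial_tg=f_1+\Div f_2$, and that
\[
\|g\|_{L^2\X}+\|g(0)\|_2+\|(f_1,f_2)\|_{L^2L^1}\le M .
\]
Then $\|(\Div u,\curl u)\|_{L^2L^\infty}\le C(M,T)$.
\end{proposition}

\begin{proof}
Let $w_n$ solve \eqref{lin} with $\varphi=g^n$, where $\chi=1$ for $n=0$ and $\chi=0$ for $n\ge1$. Put $G_n=(F_{w_n},\omega_{w_n})$. The difference $u-\sum_{n<j}w_n$ solves \eqref{lin} with $\chi=0$ and $\varphi=g-\eta_{h_j}*g$. Thus \eqref{L1} shows that $(F,\omega)=\sum_nG_n$ in $L^2H^1$.

Since $\|\nabla\eta_h\|_{L^2}\le Ch^{-2}$,
\[
\|\dot g^n\|_{L^2L^2}\le\|\partial_tg^n\|_{L^2L^2}+\|u\|_{L^\infty L^2}\|\nabla g^n\|_{L^2L^\infty}\lesssim h_{n+1}^{-2}.
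\]
Lemma \ref{linear} and \eqref{blocks} now give
\[
\|G_n\|_{L^2H^1}\lesssim2^{-3n/4},\qquad\|G_n\|_{L^2W^{1,4}}\lesssim h_{n+1}^{-2}.
\]
By \eqref{bg} with $\ell=h_{n+1}^6$, we get $\|G_n\|_{L^2L^\infty}\lesssim2^{-n/4}+h_{n+1}$. Sum over $n$ and use $\Div u=(F+P)/\nu$.
\end{proof}

\section{Local solutions}\label{S3}

Put $v=((\rho_k)_k,U)$ and $w=(u_k)_k$. The evolution equations have the form
\[
\partial_tv+\mathsf A^j(v,w)\partial_jv=\mathsf f_1(v,w,\nabla w),\qquad
\mathsf A^0(v)\partial_tw-\mathsf B^{ij}(v)\partial_i\partial_jw=\mathsf f_2(v,w,\nabla v,\nabla w).
\]
For positive densities all coefficients are smooth and the $\mathsf A^j$ are symmetric. The matrices $\mathsf A^0$ and $\mathsf B^{ij}\xi_i\xi_j$, $\xi\ne0$, are symmetric and positive definite. The local theorem for such composite systems is due to Vol'pert and Hudjaev \cite{VH} and Kawashima \cite[Chapter II]{Ka}. Its proof, by energy estimates and iteration, is the same on the torus as on the whole space. It gives the following statement.

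\begin{proposition}\label{local}
Let $m\ge3$, and let the data \eqref{data} belong to $H^m$. There is $T_0>0$, depending only on $c_0$ and on a bound for their $H^m$ norm, such that the problem has a unique solution on $[0,T_0]$ with positive densities and the regularity \eqref{class}.
\end{proposition}

From now on, \emph{smooth} means of this class with some $m\ge10$. This is enough for the computations in Sections \ref{S2} and \ref{S4}.

\section{Low order a priori estimates}\label{S4}

Fix a smooth solution on $[0,T]$ and set
\begin{equation}\label{R}
R=4+\max_k\sup_{[0,T]\times\Omega}\rho_k+\max_k\sup_{[0,T]\times\Omega}\Big(\log^+\frac1{\rho_k}\Big)^{1/\beta}.
\end{equation}
Implicit constants may depend on the coefficients, on $c_0$, on upper bounds for $T$ and for the $H^2$ norm of the data, and on fixed exponents such as $p,\delta,\eps$. \emph{They never depend on $R$.} We omit the index $k$ when a formula concerns a single fluid, and use the notation \eqref{defs}. Each fluid has its own material derivative.

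\subsection{Energy estimates and moments of the density}
By \eqref{energy},
\begin{equation}\label{en1}
\sup_{[0,T]}\int\big(\rho|u|^2+P+\rho\log(1+\rho)+|U|^2\big)\lesssim1.
\end{equation}
Let $\bar u$ be the mean of $u$. Trudinger's inequality and $st\le s\log(1+s)+e^t$ give $\int\rho|u-\bar u|\lesssim\|\nabla u\|_2$. Since the mass is conserved, it follows that $\|u\|_{H^1}\lesssim1+\|\nabla u\|_2$. Hence
\begin{equation}\label{en2}
Q:=1+\sum_k\Big(\|u_k\|_{H^1}^2+\int\nu_kd_k^2\Big)+\sum_{k,l}\kappa_{kl}\int\rho_k\rho_l|u_k-u_l|^2
\end{equation}
satisfies $\int_0^TQ\,dt\lesssim1$.

\begin{lemma}\label{moments}
For every $s<\infty$, $\sup_{[0,T]}\|\rho_k\|_s\le C_s$.
\end{lemma}

\begin{proof}
Let $\psi=\Delta^{-1}\Div(\rho u)$. Since $\rho\dot u=\partial_t(\rho u)+\Div(\rho u\otimes u)$, \eqref{basic} gives
\begin{equation}\label{transport}
D_t(\theta(\rho)+\psi)+P=-\bar F+\Xi,
\end{equation}
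where $\bar F$ is the mean of $F$ and
\[
\Xi=u\cdot\nabla\psi-\Delta^{-1}\Div\Div(\rho u\otimes u)+\Delta^{-1}\Div(\rho g).
\]
Fix $p\ge2$ and put
\[
q=p+\frac1\beta,\qquad s=\beta p+1=\beta q>q,\qquad\frac1r=\frac12+\frac1q,\qquad Y=1+\max_k\sup_{[0,T]}\|\rho_k\|_s .
\]
Then $\|f\|_{L^p(\rho\,dx)}\le Y^{1/p}\|f\|_q$ and $\|\Delta^{-1}\Div f\|_q\lesssim\|f\|_r$. By H\"older's inequality,
\begin{gather*}
\|\psi\|_q\lesssim\|\sqrt\rho\|_q\|\sqrt\rho u\|_2\lesssim Y^{1/2},\qquad|\bar F|\lesssim Y^{\beta/2}Q^{1/2},\\
\|\rho_kg_k\|_r\lesssim(\|\rho_k\|_q+\|\rho_ku_k\|_q)\|U\|_2+\sum_l\|\sqrt{\rho_k\rho_l}\|_q\,Q^{1/2}\lesssim YQ^{1/2}.
\end{gather*}
For $q<q_1<s$ we also have $\|\nabla\psi\|_{q_1}\lesssim\|\rho u\|_{q_1}\lesssim Y\|u\|_{H^1}$. Consequently $\|\Xi\|_q\lesssim YQ$.

Put $z=(\theta(\rho)+\psi)_+$. Multiply \eqref{transport} by $\rho z^{p-1}$, discard the pressure term and integrate. This gives
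\[
\sup_{[0,T]}\|z\|_{L^p(\rho\,dx)}\lesssim Y^{\beta/2}+Y^{1+1/p}.
\]
Finally, $\rho^\beta\lesssim1+z+|\psi|$ and $\|\rho^\beta\|_{L^p(\rho\,dx)}=\|\rho\|_s^{\beta+1/p}$. Thus $Y^{\beta+1/p}\lesssim Y^{\beta/2}+Y^{1+1/p}$, and $\beta>1$ implies $Y\lesssim1$.
\end{proof}

Define
\begin{gather*}
A^2=1+\sum_k\int\Big(\frac{F_k^2}{\nu_k}+\mu_k|\omega_k|^2\Big),\qquad\cH^2=\sum_k\int\rho_k|\dot u_k|^2,\\
\cW=A+\sum_k(\|\nabla F_k\|_2+\|\nabla\omega_k\|_2).
\end{gather*}
By Lemma \ref{moments}, $P$ and $\nu$ are bounded in every $L^s$, $s<\infty$. Therefore $A^2\lesssim Q$, and
\begin{equation}\label{Afacts}
\begin{gathered}
\int_0^TA^2dt\lesssim1,\qquad\|u\|_{H^1}+\|F\|_1\lesssim A,\qquad\|F\|_2\lesssim R^{\beta/2}A,\\
\|F\|_{H^1}+\|\nabla u\|_4\lesssim\cW,\qquad\|\nabla u\|_4\lesssim R^{\beta/4}(A\cW)^{1/2}.
\end{gathered}
\end{equation}
For $0<\delta\le1/4$ let $p_\delta=4/(2-\delta)>2$ and $V_\delta=1+\sum_k\|u_k\|_{W^{1,p_\delta}}$. Interpolation between $L^2$ and $L^4$, and the embedding $W^{1,p_\delta}\subset L^\infty$, give
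\begin{equation}\label{V}
\|g_k\|_2\lesssim V_\delta\lesssim A^{1-\delta}\cW^\delta .
\end{equation}

\begin{lemma}\label{logenergy}
For every $\eps>0$ and $0<\delta\le1/4$,
\begin{gather}
\sup_{[0,T]}\log A+\int_0^T\Big(\frac{|A'|}A+\cW\Big)dt\lesssim R^{1+\eps},\qquad\int_0^T\frac{\cW^2}{A^2}\,dt\lesssim R^{2+\eps},\label{logA}\\
\int_0^TV_\delta\,dt\lesssim R^{2\delta}.\label{intV}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{V}, $\cW\lesssim A+R^{1/2}\cH+RA^{1-\delta}\cW^\delta$. Young's inequality gives
\begin{equation}\label{WH}
\cW^2/R\lesssim\cH^2+R^{1+4\delta}A^2 .
\end{equation}
Test the second equation in \eqref{basic} with $\dot u$, and use
\[
\Div\dot u=D_t\frac{F+P}\nu+d^2-2\det(\partial_iu^j)_{i,j\le2},\qquad\curl\dot u=D_t\omega+d\,\omega-\omega\cdot\nabla u .
\]
We have $|D_t\nu^{-1}|\lesssim|d|/\nu$ and $|D_t(P/\nu)|\lesssim P|d|/\nu$. Summing over the fluids and using \eqref{jac}, we find $AA'+\cH^2=I$, where
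\[
|I|\lesssim\sum_k\Big(\|\nabla F\|_2\|\nabla u\|_2^2+\int|d|\,\frac{F^2+P|F|}\nu+\int|\nabla u||\omega|^2\Big)+R^{1/2}\cH V_\delta .
\]
By the inequalities of H\"older and Gagliardo--Nirenberg,
\[
\Big\|\frac{F^2}\nu\Big\|_2\lesssim\Big\|\frac F{\sqrt\nu}\Big\|_2^{1-\delta}\|F\|_{2(1+\delta)/\delta}^{1+\delta}\lesssim A^{1-\delta}\|F\|_2^\delta\|F\|_{H^1}\lesssim R^{\beta\delta/2}A\cW .
\]
Also $\|PF\|_2\lesssim\cW$ and $\|\omega\|_4^2\lesssim A\cW$. Hence
\[
|I|\le\tfrac14\cH^2+CR^{\beta\delta/2}A^2\cW+CRA^{2-2\delta}\cW^{2\delta}.
\]
For any $\sigma>0$, the last two terms are at most $\sigma\cW^2/R+C_\sigma R^{1+(\beta+4)\delta}A^4$. Choose $\delta$ and then $\sigma$ small, and use \eqref{WH}. We obtain
\[
|AA'+\cH^2|\le\tfrac12\cH^2+CR^{1+\eps}A^4 .
\]
Divide by $A^2$ and integrate. By \eqref{Afacts}, this bounds first $\sup\log A+\int\cH^2/A^2$, and then $\int|A'|/A$, by $CR^{1+\eps}$. The bound on $\int\cW^2/A^2$ follows from \eqref{WH}, and that on $\int\cW$ from the Cauchy--Schwarz inequality.

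Finally, for any $\delta\in(0,1/4]$, \eqref{V} and \eqref{logA} with $\eps=1$ give
\[
\int_0^TV_\delta\,dt\lesssim\Big(\int_0^TA^2dt\Big)^{1/2}\Big(\int_0^T(\cW/A)^{2\delta}dt\Big)^{1/2}\lesssim R^{3\delta/2}.\qedhere
\]
\end{proof}

\subsection{Logarithmic regularity of the density and of the field}

\begin{lemma}\label{logrho}
For every $\eps>0$, $\sup_{[0,T]}\|\rho_k\|_\X\lesssim R^\eps$.
\end{lemma}

\begin{proof}
Fix $t\in[0,T]$, $0<h\le1/4$ and $0<\delta\le 1/4$, and put $r=\sqrt h$. Let $X_s(x)$, $0\le s\le t$, be the flow of $u$ in $\mathbb R^2$ with $X_t(x)=x$. It sends the measure $\rho(t)dx$ to $\rho(s)dx$. By symmetry in $x$ and $y$,
\begin{equation}\label{sym}
[\rho(t)]_h^2=2\int_\Omega\fint_{\BB_h(x)}(\rho(t,x)-\rho(t,y))_+^2\,dy\,dx .
\end{equation}
The integrand is at most $\rho(t,x)^2$, and also at most $\rho(t,x)|\rho(t,x)-\rho(t,y)|$.

\emph{Step 1: the exceptional paths.} Use \eqref{onesided} with $p=p_\delta$, and set
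\[
\Phi(x)=\int_0^t\mathcal M_{u(s)}(X_s(x))\,ds,\qquad\mathcal G=\{x\in\Omega:\Phi(x)\le\tfrac12|\log h|\}.
\]
By Minkowski's inequality, Lemma \ref{moments} and \eqref{intV},
\[
\|\Phi\|_{L^2(\rho(t)dx)}\le\int_0^t\Big(\int\rho(s)\mathcal M_{u(s)}^2\Big)^{1/2}ds\lesssim\int_0^tV_\delta\,ds\lesssim R^{2\delta}.
\]
The inequalities of H\"older and Chebyshev now give
\begin{equation}\label{bad}
\int_{\Omega\setminus\mathcal G}\rho(t)^2\le\Big(\int_{\Omega\setminus\mathcal G}\rho(t)\Big)^{3/4}\Big(\int\rho(t)^5\Big)^{1/4}\lesssim R^{3\delta}|\log h|^{-3/2}.
\end{equation}

\emph{Step 2: comparison with neighbouring paths.} Let $x\in\mathcal G$. By \eqref{onesided} and Gronwall's inequality, \emph{every} $y\in\BB_h(x)$ satisfies
\begin{equation}\label{tube}
X_s(y)\in\BB^s:=\BB_r(X_s(x)),\qquad0\le s\le t.
\end{equation}
Subtract the first equation in \eqref{basic} along the two paths, and multiply by the sign of the difference of the values of $\theta$. Both $\theta$ and $P$ are increasing, so the pressure term has the favourable sign. Since $\theta(\rho_0)\in H^2\subset C^{1/2}$ and $\theta'\ge2\mu/R$ on $(0,R]$, we obtain
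\begin{equation}\label{twopoint}
|\rho(t,x)-\rho(t,y)|\lesssim R\Big(r^{1/2}+\int_0^t|F(s,X_s(x))-F(s,X_s(y))|\,ds\Big).
\end{equation}

We average in $y$. Under the change of variables $y'=X_s(y)$, the definition \eqref{R} gives
\[
dy=\frac{\rho(s,y')}{\rho(t,y)}\,dy'\le Re^{R^\beta}dy'.
\]
Take $q=2+R^\beta+|\log h|$, so that $(Re^{R^\beta}r^2/h^2)^{1/q}\le C$. By H\"older's inequality, \eqref{tube} and \eqref{sob},
\begin{equation}\label{key}
\begin{aligned}
\fint_{\BB_h(x)}|F(s,X_s(y))-F_{\BB^s}|\,dy
&\le\Big(Re^{R^\beta}\frac{r^2}{h^2}\fint_{\BB^s}|F-F_{\BB^s}|^q\Big)^{1/q}\\
&\le Cq\|\nabla F(s)\|_{L^2(\BB^s)} .
\end{aligned}
\end{equation}

\emph{Step 3: integration in $x$.} By Fubini's theorem,
\[
\int_\Omega\big(|F(x')-F_{\BB_r(x')}|+\|\nabla F\|_{L^2(\BB_r(x'))}\big)dx'\le Cr\|\nabla F\|_2 .
\]
Insert $F_{\BB^s}$ in \eqref{twopoint}, use \eqref{key}, and integrate over $\mathcal G$ against $\rho(t,x)dx$. The image of this measure under $X_s$ is at most $R\,dx'$. Since $\int\cW\,dt\lesssim R^2$,
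\[
\int_{\mathcal G}\rho(t,x)\fint_{\BB_h(x)}|\rho(t,x)-\rho(t,y)|\,dy\,dx\lesssim Rr^{1/2}+R^2qr\int_0^T\cW\,dt\lesssim R^{\beta+4}h^{1/4}.
\]
Together with \eqref{sym} and \eqref{bad}, this gives
\[
[\rho(t)]_h^2\lesssim R^{3\delta}|\log h|^{-3/2}+R^{\beta+4}h^{1/4}.
\]
If $h\le R^{-8(\beta+4)}$, the last term is at most $h^{1/8}\lesssim|\log h|^{-3/2}$. For larger $h$ we have $|\log h|\lesssim\log R$, and we use $[\rho]_h\le2\|\rho\|_2\lesssim1$. Thus
\[
\|\rho(t)\|_\X\lesssim R^{3\delta/2}+(\log R)^{3/4}.
\]
Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{corollary}\label{logU}
For every $\eps>0$, $\ \sup_{[0,T]}\|U\|_\X+\int_0^T\|g_k\|_\X\,dt\lesssim R^\eps$.
\end{corollary}

\begin{proof}
By \eqref{force} and Lemma \ref{Xlemma},
\begin{equation}\label{gX}
\|J\|_\X\lesssim V_\delta\sum_l\|\rho_l\|_\X,\qquad\|g_k\|_\X\lesssim V_\delta\Big(\|U\|_\X+\sum_l\|\rho_l\|_\X\Big).
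\end{equation}
Apply Lemmas \ref{maxwell} and \ref{logrho}, and \eqref{intV} with $\delta$ small.
\end{proof}

\subsection{Uniform bounds for the density}

\begin{lemma}\label{path}
Let $X$ be a particle path of one of the fluids, and let $F$ be the flux of that fluid. For every $\eps>0$ and $0\le t_1\le t_2\le T$,
\[
\Big|\int_{t_1}^{t_2}F(t,X(t))\,dt\Big|\lesssim R^{1+\eps}.
\]
\end{lemma}

\begin{proof}
Set
\[
\Lambda=R^{\beta+8},\qquad\ell(t)=\frac1{\Lambda A(t)},\qquad L(t)=\min\Big\{\frac14,\frac\Lambda{A(t)}\Big\}.
\]
Then $\ell\le L\le\Lambda^2\ell$. By \eqref{rep} and \eqref{basic},
\begin{equation}\label{split}
F=\eta_L*F+(\eta_\ell-\eta_L)*F-K_\ell*(\rho g)+K_\ell*(\rho\dot u).
\end{equation}
From \eqref{Afacts}, \eqref{middle} and \eqref{potential}, respectively,
\begin{gather*}
\|\eta_L*F\|_\infty\lesssim\|F\|_1+\frac A\Lambda\|F\|_2\lesssim A^2,\\
\|(\eta_\ell-\eta_L)*F\|_\infty\lesssim(\log R)^{1/2}\cW,\qquad\|K_\ell*(\rho g)\|_\infty\lesssim R\|g\|_\X .
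\end{gather*}
By Lemma \ref{logenergy} and Corollary \ref{logU}, these three terms have time integrals $O(R^{1+\eps})$.

For the last term of \eqref{split}, put $\Psi(t)=(K_{\ell(t)}*(\rho u))(t,X(t))$. As functions of the space variable,
\[
\partial_t(\rho u)+u(X)\cdot\nabla(\rho u)=\rho\dot u+\partial_j\big((u^j(X)-u^j)\rho u\big).
\]
Differentiate $\Psi$ and move $\partial_j$ onto the kernel. No boundary term appears at its singularity, because $u(X)-u$ vanishes there. By \eqref{kernel} and Morrey's inequality,
\[
|\Psi'-(K_\ell*(\rho\dot u))(X)|\lesssim R\int_{|z|\le\ell}\Big(\frac{\|\nabla u\|_4}{|z|^{3/2}}+\frac{|\ell'|}{\ell^2}\Big)|u(X-z)|\,dz .
\]
Let $q=8+|\log\ell|$. By \eqref{logA} we have $q\lesssim R^2$, and clearly $\ell^{-2/q}\le e^2$. H\"older's inequality and \eqref{sob} therefore give
\[
\int_{|z|\le\ell}\frac{|u(X-z)|}{|z|^\alpha}\,dz\lesssim\ell^{2-\alpha}\|u\|_q\lesssim\ell^{2-\alpha}R^2A,\qquad\alpha\in\{0,1,\tfrac32\}.
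\]
It follows that $|\Psi|\lesssim R^3/\Lambda\le1$. Using the last bound in \eqref{Afacts}, we also get
\[
|\Psi'-(K_\ell*(\rho\dot u))(X)|\lesssim\frac{R^{3+\beta/4}}{\Lambda^{1/2}}A\cW^{1/2}+\frac{R^3}\Lambda\,\frac{|A'|}A .
\]
By Lemma \ref{logenergy}, $\int|A'|/A\,dt\lesssim R^2$ and
\[
\int_0^TA\cW^{1/2}dt\le\Big(\int_0^TA^2dt\Big)^{3/4}\Big(\int_0^T\frac{\cW^2}{A^2}\,dt\Big)^{1/4}\lesssim R .
\]
With our choice of $\Lambda$, the last term of \eqref{split} thus has integral $O(1)$ along the path.
\end{proof}

\begin{lemma}\label{bounded}
We have $R\lesssim1$, so \eqref{rhobound} holds. Moreover $\sup_{[0,T]}\|u_k\|_{H^1}\lesssim1$, and
\begin{equation}\label{Gamma}
\int_0^T\Gamma^2dt\lesssim1,\qquad\text{where }\ \Gamma=1+\sum_k(\|d_k\|_\infty+\|\omega_k\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\theta(\rho)=2\mu\log\rho+b(\rho^\beta-1)/\beta$. Integrate the first equation in \eqref{basic} along a path. Since $P\ge0$, Lemma \ref{path} gives $\rho^\beta\lesssim R^{1+\eps}$.

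Suppose that $\rho<1$ at a time $t_2$ on the path. Let $t_1$ be the last earlier time at which $\rho=1$, or $t_1=0$ if there is none. On $[t_1,t_2]$ we have $P\le a$, so Lemma \ref{path} gives $\log(1/\rho)\lesssim R^{1+\eps}$ at $t_2$. Altogether $R^\beta\lesssim R^{1+\eps}$. Choosing $\eps<\beta-1$ gives $R\lesssim1$.

Lemma \ref{logenergy} and its proof now bound $A$ in $L^\infty(0,T)$ and $\cW,\cH,V_\delta$ in $L^2(0,T)$. By \eqref{Afacts}, each fluid satisfies \eqref{frozen}, and $\partial_tu=\dot u-u\cdot\nabla u$ is bounded in $L^2L^2$. By \eqref{gX}, $g_k$ is bounded in $L^2\X$. Finally,
\begin{multline*}
\partial_tg_k=\zeta_k(\curl B-J+\partial_tu_k\times B-u_k\times\curl E)\\
+\sum_l\kappa_{kl}\big(\rho_l\partial_t(u_l-u_k)-(u_l-u_k)\Div(\rho_lu_l)\big).
\end{multline*}
Use the product rule to move the derivatives off $E$ and $\rho_lu_l$. This writes $\partial_tg_k=f_1+\Div f_2$ with $f_1,f_2$ bounded in $L^2L^1$. Proposition \ref{rough} gives \eqref{Gamma}.
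\end{proof}

\subsection{$H^2$ estimates for the velocities}

\begin{lemma}\label{H2}
For every $k$,
\[
\sup_{[0,T]}\big(\|\nabla\rho_k\|_4+\|U\|_{H^1}+\|u_k\|_{H^2}\big)+\int_0^T\|u_k\|_{W^{2,4}}^2dt\lesssim1 .
\]
\end{lemma}

\begin{proof}
Put
\[
Z=e+\|\nabla U\|_2^2+\sum_k\Big(\|\nabla\rho_k\|_4^2+\int\rho_k|\dot u_k|^2\Big),\qquad S=\sum_k\|\nabla\dot u_k\|_2 .
\]
Then $Z(0)\lesssim1$. By Lemma \ref{bounded} and the div--curl estimate, $\|u_k\|_\infty\lesssim\Gamma$ and $\|\nabla u_k\|_4^4\lesssim\Gamma^2$.

Let $D_t$ be the material derivative of the $k$-th fluid. Then $\|D_tU\|_2\lesssim\Gamma Z^{1/2}$ by \eqref{max}, and
\[
D_t\rho_l=(u_k-u_l)\cdot\nabla\rho_l-\rho_ld_l,\qquad D_tu_l=\dot u_l+(u_k-u_l)\cdot\nabla u_l .
\]
Hence $\|D_tg_k-\zeta_k\dot u_k\times B\|_2\lesssim\Gamma^2Z^{1/2}$. Since $(\dot u_k\times B)\cdot\dot u_k=0$, \eqref{hoff} with $w=u_k$ gives
\[
\frac d{dt}\int\rho_k|\dot u_k|^2+\mu_k\|\nabla\dot u_k\|_2^2\lesssim\Gamma^2Z .
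\]
Differentiating \eqref{max} and \eqref{mass} in space, we obtain
\[
\frac d{dt}\|\nabla U\|_2^2\lesssim Z,\qquad\frac d{dt}\|\nabla\rho\|_4^2\lesssim\|\nabla u\|_\infty Z+\|\nabla^2u\|_4Z^{1/2}.
\]
Now $\nu\nabla d=\nabla F+\nabla P-d\,\nabla\lambda$ and $\|g\|_4\lesssim Z^{1/2}$. By \eqref{ell}, and then by \eqref{bkm},
\[
\|\nabla^2u\|_4\lesssim S+\Gamma Z^{1/2},\qquad\|\nabla u\|_\infty\lesssim\Gamma\big(\log Z+\Gamma+SZ^{-1/2}\big).
\]
Adding the differential inequalities and using Young's inequality gives
\[
Z'+cS^2\lesssim\Gamma^2Z\log Z .
\]
By \eqref{Gamma}, $\sup Z+\int S^2dt\lesssim1$, and hence $\nabla^2u$ is bounded in $L^2L^4$. Finally, \eqref{ell} with $p=2$ bounds $F$ and $\omega$ in $L^\infty H^1$. The formula for $\nabla d$ then bounds $u$ in $L^\infty H^2$.
\end{proof}

\section{High order estimates and proof of the theorems}\label{S5}

\begin{lemma}\label{high}
Let $m\ge2$. A smooth solution on $[0,T]$ with the regularity \eqref{class} satisfies \eqref{Hm}.
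\end{lemma}

\begin{proof}
We use the standard Moser inequalities for products, commutators and compositions. The computation at top order is justified by mollification. Put
\begin{gather*}
\mathcal Y=1+\|U\|_{H^m}^2+\sum_k\Big(\|\rho_k\|_{H^m}^2+\sum_{|\alpha|=m-1}\|\nabla\partial^\alpha u_k\|_2^2\Big),\\
\mathcal S=\sum_k\|u_k\|_{H^{m+1}},\qquad\xi=1+\sum_k\|u_k\|_{W^{2,4}} .
\end{gather*}
Then $\|u\|_{W^{m,4}}\lesssim\mathcal Y^{1/4}\mathcal S^{1/2}$ and $\|\nabla u\|_\infty\lesssim\xi$. By Section \ref{S4}, the quantities $\|\rho^{\pm1}\|_\infty$, $\|\nabla\rho\|_4$, $\|u\|_{H^2}$ and $\|U\|_4$ are bounded. In particular $\|J\|_{H^m}\lesssim\mathcal Y^{1/2}$, and \eqref{mass} and \eqref{max} give
\[
\frac d{dt}\big(\|\rho\|_{H^m}^2+\|U\|_{H^m}^2\big)\lesssim\xi\mathcal Y+\mathcal S\mathcal Y^{1/2}.
\]
After division by $\rho$, \eqref{mom} takes the form
\begin{equation}\label{nondiv}
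\partial_tu-c_1\Delta u-c_2\nabla d=d\,\nabla c_3-\nabla c_4-u\cdot\nabla u+g,
\end{equation}
where the $c_i$ are smooth functions of $\rho$ and $c_1,c_2\ge c>0$. For $|\alpha|=m-1$,
\begin{gather*}
\|[\partial^\alpha,c_i]\nabla^2u\|_2+\|d\,\nabla c_3\|_{H^{m-1}}\lesssim\|\nabla\rho\|_4\|u\|_{W^{m,4}}+\xi\mathcal Y^{1/2},\\
\|\nabla c_4\|_{H^{m-1}}+\|u\cdot\nabla u\|_{H^{m-1}}+\|g\|_{H^{m-1}}\lesssim\mathcal Y^{1/2}.
\end{gather*}
In the last term we used $\|u\times B\|_{H^{m-1}}\lesssim\|u\|_\infty\|B\|_{H^{m-1}}+\|u\|_{W^{m-1,4}}\|B\|_4$.

Apply $\partial^\alpha$ to \eqref{nondiv} and test with $-\Delta w$, where $w=\partial^\alpha u$. Since $\Delta=\nabla\Div-\curl\curl$, an integration by parts gives
\[
\int c_2\nabla\Div w\cdot\Delta w\ge-C\|\nabla\rho\|_4\|\nabla w\|_4\|\nabla^2w\|_2 .
\]
Summing over $\alpha$ and $k$, we find
\[
\mathcal Y'+c\,\mathcal S^2\lesssim\xi\mathcal Y+\xi\mathcal Y^{1/2}\mathcal S+\mathcal Y^{1/4}\mathcal S^{3/2}.
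\]
Hence $\mathcal Y'+\frac c2\mathcal S^2\lesssim\xi^2\mathcal Y$. By Lemma \ref{H2}, $\xi$ is bounded in $L^2(0,T)$, so Gronwall's inequality applies. The bound on $\partial_tu$ follows from \eqref{nondiv}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
First take $C^\infty$ data, and apply Proposition \ref{local} with any $m\ge10$. By Lemmas \ref{bounded} and \ref{high}, the lower bound on the densities and the $H^m$ norm remain controlled on bounded time intervals. The solution is therefore global, and it lies in every $H^m$.

Now take data in $H^m$, $m\ge2$, and mollify them. This preserves \eqref{gauss} and the lower bound $c_0$. The corresponding global solutions satisfy \eqref{rhobound} and \eqref{Hm} uniformly. By Theorem \ref{stab} below they form a Cauchy family in $C([0,T];L^2)$, and hence in $C([0,T];H^s)$ for every $s<m$. The limit solves the system and satisfies the same bounds. Uniqueness also follows from Theorem \ref{stab}. This proves Theorem \ref{second}.

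If $m\ge3$, the limit agrees with the solution of Proposition \ref{local} for as long as the latter exists. That solution therefore satisfies \eqref{rhobound} and \eqref{Hm}, and continues for all time in the class \eqref{class}.
\end{proof}

\section{Dependence on the initial data}\label{S6}

\begin{theorem}\label{stab}
Let $(\rho_k,u_k,U)$ and $(\rho_k',u_k',U')$ be two solutions on $[0,T]$ that satisfy \eqref{rhobound} and \eqref{Hm} with $m=2$. Then
\[
\mathcal E(t):=\sum_k\|(\rho_k-\rho_k',u_k-u_k')(t)\|_2^2+\|(U-U')(t)\|_2^2\le C\,\mathcal E(0),\qquad0\le t\le T,
\]
where $C$ depends only on $T$, the coefficients and the constants in those bounds.
\end{theorem}

\begin{proof}
Denote differences by a tilde, and put $\dot u'=\partial_tu'+u'\cdot\nabla u'$. For each fluid,
\[
\partial_t\tilde\rho+\Div(\tilde\rho u)=-\Div(\rho'\tilde u)
\]
and
\begin{multline*}
\rho(\partial_t+u\cdot\nabla)\tilde u-\mu\Delta\tilde u-\nabla((\mu+\lambda)\Div\tilde u)\\
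=-\tilde\rho\,\dot u'-\rho\,\tilde u\cdot\nabla u'+\nabla(\tilde\lambda\Div u'-\tilde P)+\rho g-\rho'g' .
\end{multline*}
The field $\tilde U$ solves \eqref{max} with current $\tilde J$. All the unknowns are bounded, so $\tilde J$, $\tilde P$, $\tilde\lambda$ and $\rho g-\rho'g'$ are $O(\mathcal E^{1/2})$ in $L^2$. Moreover,
\[
\|\Div(\rho'\tilde u)\|_2\lesssim\|\tilde u\|_{H^1},\qquad\Big|\int\tilde\rho\,\dot u'\cdot\tilde u\Big|\lesssim\|\tilde\rho\|_2\|\dot u'\|_4\|\tilde u\|_{H^1}.
\]
Test the three equations with $\tilde\rho$, $\tilde u$ and $\tilde U$, and absorb the terms containing $\nabla\tilde u$ by the viscosity. This gives
\begin{multline*}
\frac d{dt}\Big(\|\tilde U\|_2^2+\sum_k\int(\tilde\rho_k^2+\rho_k|\tilde u_k|^2)\Big)\\
\lesssim\sum_k\big(1+\|\nabla u_k\|_\infty+\|\nabla u_k'\|_\infty^2+\|\dot u_k'\|_4^2\big)\,\mathcal E .
\end{multline*}
The coefficient is integrable in time by \eqref{Hm}, and the quantity being differentiated is comparable to $\mathcal E$ by \eqref{rhobound}. Gronwall's inequality completes the proof.
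\end{proof}

\begin{thebibliography}{99}
\bibitem{BKM} J.~T. Beale, T. Kato, A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984).
\bibitem{BJ} D. Bresch, P.-E. Jabin, \emph{Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. 188 (2018).
\bibitem{BG} H. Brezis, T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980).
\bibitem{BW} H. Brezis, S. Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations 5 (1980).
\bibitem{BN} E. Bru\`e, Q.-H. Nguyen, \emph{Sharp regularity estimates for solutions of the continuity equation drifted by Sobolev vector fields}, arXiv:1806.03466.
\bibitem{CC} L. Caravenna, G. Crippa, \emph{A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation}, arXiv:1812.06817.
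\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993).
\bibitem{CDL} G. Crippa, C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).
\bibitem{DZ} Y. Du, H. Zhao, \emph{Global existence of strong and weak solutions to the 2D compressible Navier--Stokes--Poisson system in bounded domains with large data and vacuum}, arXiv:2610.13618.
\bibitem{Du} R. Duan, \emph{Green's function and large time behavior of the Navier--Stokes--Maxwell system}, arXiv:1107.1922.
\bibitem{FHL} J. Fan, X. Huang, M. Lei, \emph{Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data}, arXiv:2611.29893.
\bibitem{FJLL} X. Fan, S. Jiang, J. Li, B. L\"u, \emph{Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity}, arXiv:2611.20577.
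\bibitem{GISY} Y. Giga, S. Ibrahim, S. Shen, T. Yoneda, \emph{Global well posedness for a two-fluid model}, arXiv:1411.0917.
\bibitem{HP} J. Han, Y. Peng, \emph{Global strong solutions and large-time behavior for the two-dimensional Navier--Stokes--Poisson system with general bulk viscosity}, arXiv:2611.22860.
\bibitem{Ho} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995).
\bibitem{HHPZ} G. Hong, X. Hou, H. Peng, C. Zhu, \emph{Global spherically symmetric classical solution to the Navier--Stokes--Maxwell system with large initial data and vacuum}, Sci. China Math. 57 (2014).
\bibitem{HL} X. Huang, J. Li, \emph{Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data}, J. Math. Pures Appl. 106 (2016).
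\bibitem{HLX} X. Huang, J. Li, Z. Xin, \emph{Serrin-type criterion for the three-dimensional viscous compressible flows}, SIAM J. Math. Anal. 43 (2011).
\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, thesis, Kyoto University, 1983.
\bibitem{LLY} Q. Li, Z. Liang, Z. Ye, \emph{Global large-data strong solutions to the 2D barotropic compressible Navier--Stokes equations with linear bulk viscosity}, arXiv:2611.29247.
\bibitem{LS} Q. Liu, Y. Su, \emph{Large time behavior for the non-isentropic Navier--Stokes--Maxwell system}, arXiv:1512.01788.
\bibitem{Ma} N. Masmoudi, \emph{Global well posedness for the Maxwell--Navier--Stokes system in 2D}, J. Math. Pures Appl. 93 (2010).
\bibitem{Me} Y. Mei, \emph{Global classical solutions to the 2D compressible MHD equations with large data and vacuum}, J. Differential Equations 258 (2015).
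\bibitem{VK} V.~A. Va\u\i gant, A.~V. Kazhikhov, \emph{On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid}, Siberian Math. J. 36 (1995).
\bibitem{VH} A.~I. Vol'pert, S.~I. Hudjaev, \emph{On the Cauchy problem for composite systems of nonlinear differential equations}, Math. USSR-Sb. 16 (1972).
\end{thebibliography}

\end{document}
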